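\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,hyperref}
\usepackage[noend]{algpseudocode}
\floatname{algorithm}{Protocol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tp}{top}
\newcommand{\mms}{\mathrm{MMS}}
\newcommand{\aps}{\mathrm{APS}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{A Quarter of the Maximin Share for Many Subadditive Agents\\ and Implications to Relaxed Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much of their maximin share (MMS) can be promised to agents whose valuations are merely subadditive? A constant fraction was obtained only recently. The best known factors are $1/8$ for the MMS and $1/9$ for the stronger anyprice share (APS), and no factor above $1/2$ is possible. We prove that, once the number $n$ of agents exceeds an absolute constant, there is always an allocation giving every agent $1/4$ of their APS, and hence of their MMS. For large $n$ we also show that everyone can get half of their $1$-out-of-$\lceil(2+\varepsilon)n\rceil$ maximin share, and that everyone can get a third of their $1$-out-of-$\lceil 1.23n\rceil$ maximin share. Known bidding strategies for subadditive agents succeed with constant probability, so they satisfy only some of the agents. We design an auction in which bids are revealed gradually and unsuccessful agents try again. We show that it can satisfy all the agents while using asymptotically no more attempts than independent retries would need. Our results are existential, and they do not improve the known factors for small $n$.
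\end{abstract}

\section{Introduction}

A fairness guarantee is a promise made to each participant separately. An allocation with high total value, or a lottery that treats everyone well on average, offers little to the one agent who leaves with nothing. Turning guarantees that hold on average into guarantees that hold for everyone at once is therefore a recurring task in fair division.

We study this task for $n$ agents with monotone subadditive valuations over indivisible goods. The standard benchmark is the \emph{maximin share} \cite{Bud11}: the value an agent secures by splitting the goods into $n$ bundles and keeping the worst one. As an example, think of laboratories dividing a stock of equipment. A laboratory values a set of instruments by the cost of replacing it from a catalog of packages. Such a valuation is subadditive, but it may be far from every maximum of additive functions, so one cannot attach a meaningful value to each instrument. What remains is a weak covering property: if a bundle is split into $K$ parts, some part retains a $1/K$ fraction of its value.

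This property already gives each agent half of their share with probability $1/2$, by an argument going back to Feige \cite{Fei09}. Serving all the agents is much harder. A constant fraction was established in December 2026 by Feige and Fine \cite{FF26}, who obtain $1/8$, and by Neogi, Pashkovich and Swamy \cite{NPS26}, who obtain $1/9$. Both works build two overlapping allocations and lose a further factor when merging them. Feige and Fine ask for the best possible fraction, and show that it is one of $\frac12,\frac13,\ldots,\frac18$. Here we ask whether the agents who fail can simply \emph{try again}, within the same allocation. We show that they can when $n$ is large, and that this doubles the guarantee.

\smallskip
\noindent\textbf{Our Contribution.} All of our results hold for $n$ above a threshold that depends neither on the number of goods nor on the valuations.
\begin{itemize}
\item \textbf{A quarter of the share.} There is an allocation giving every agent $1/4$ of their anyprice share, and thus of their maximin share (Theorem~\ref{thm:main}). The best previous factors, also for large $n$, were $1/9$ and $1/8$, respectively \cite{FF26}.
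\item \textbf{Relaxed shares.} Every agent can get $1/2$ of their $1$-out-of-$\lceil(2+\varepsilon)n\rceil$ maximin share. Alternatively, every agent can get $1/3$ of their $1$-out-of-$\lceil1.23n\rceil$ maximin share (Corollary~\ref{cor:ordinal}). Hence any prescribed $49\%$ of the agents can get $1/2$, and any prescribed $81\%$ can get $1/3$, of their ordinary shares (Corollary~\ref{cor:most}).
\item \textbf{A packing theorem.} These guarantees follow from a statement about arbitrary upward-closed families of sets (Theorem~\ref{thm:packing}).
\end{itemize}
We do not determine the optimal fraction. Our threshold on $n$ is very large, and our proofs do not give a polynomial-time algorithm.

\smallskip
\noindent\textbf{Technical Challenges.} Suppose that each attempt of an agent succeeds with probability $1/K$. One would hope that about $Kn$ attempts serve everyone. There are two obstacles.

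The first is feedback. The usual analysis of a random bid needs the competing bids to be independent of it. With retries, a bid determines who fails, and hence who bids against it later. We let an attempt hold \emph{probabilities} of bidding, which it resolves only when it is losing. The value of the resulting game is convex in the state of the opponents, so their adaptive behavior does no harm. We bound this value by playing $K$ copies of the game against one another (Lemma~\ref{lem:mirror}). With $K=3$ a good has three places to be won, which is what brings the factor down to $4$.

The second is selection. An agent retries exactly when things have gone badly for them, and then a fresh attempt may be worthless. We give each agent a small private supplement, which we call a boost. Boosts are priced in a market, and they ensure that the value of a fresh attempt depends only on a linear function of the current state. All $n$ of these functions are dominated by a single one (Lemma~\ref{lem:boost}). Discarding the rare attempts that become heavy under this one function keeps all $n$ of them under control (Lemma~\ref{lem:alarm}).

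\smallskip
\noindent\textbf{Related Work.} Ghodsi et al.\ \cite{GHS22} gave an $\Omega(1/\log m)$ guarantee for $m$ goods, as well as the upper bound of $1/2$. The guarantee was improved to $\Omega(1/\log\log n)$ by combining \cite{SS25} and \cite{Fei25}, to $\Omega(1/\log^*n)$ by Li and Sun \cite{LS26}, and then to a constant \cite{FF26,NPS26}. These results first allow goods to be duplicated; for instance, \cite{LS26} obtains half of the MMS with $1+\log^*n$ copies of each good. The factor $1/2$ is attainable for $n\le4$ \cite{CCMS25}. For the smaller classes of XOS and submodular valuations, the best known factors are $5/16$ \cite{LS26} and $10/27$ \cite{BUF23}. Large $n$ has also been studied for additive valuations, where the guarantee tends to $1$ \cite{FG26,LLT26}.

Bidding against an independent copy of the competition appears in \cite{FFGL13} and in the prophet inequality of Correa and Cristi \cite{CC23}, whose argument compares three samples. MacRury et al.\ \cite{MNP26} construct mutually mirroring bids by a fixed point, and use the maximum of several samples to boost the success probability (see also \cite{SS25,FF26}). Our Lemma~\ref{lem:few} adapts their argument. Li and Sun \cite{LS26} obtain such bids from the minimax theorem. Games in which players control martingales, and whose values alternate concave and convex envelopes, come from the theory of repeated games \cite{AM95,MZ71,Lar01}. The recursion $y\mapsto1-e^{-dy^2}$ behind the constant $1.23$ is the one that governs the $2$-core of a random $3$-uniform hypergraph \cite{Mol05}.

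\section{Preliminaries}

Let $M$ be a set of $m$ goods. Each agent $j\in[n]$ has a valuation $f_j:2^M\to\mathbb{R}_{\ge0}$ that is monotone, has $f_j(\emptyset)=0$, and is \emph{subadditive}: $f_j(S\cup S')\le f_j(S)+f_j(S')$. An \emph{allocation} is a tuple of disjoint sets; leftover goods can be added to it arbitrarily. Inequalities between vectors, and the positive part $(\cdot)^+$, are coordinatewise.

Besides the fixed point theorems of Brouwer and Kakutani, we use three standard results. The first is Ville's inequality: a non-negative supermartingale that starts at $z$ ever reaches $a$ with probability at most $z/a$. The other two follow.

\begin{theorem}[Fan \cite{Fan53}]\label{thm:minimax}
Let $X$ and $Y$ be non-empty convex subsets of Euclidean spaces, with $X$ compact. If $F(x,y)$ is concave and continuous in $x$ and convex in $y$, then $\max_x\inf_yF=\inf_y\max_xF$.
\end{theorem}

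\begin{theorem}[Freedman \cite{Fre75}]\label{thm:freedman}
Let $\xi_1,\xi_2,\ldots$ be martingale differences with $|\xi_t|\le c$, and let $W_t$ be the sum of the conditional variances of $\xi_1,\ldots,\xi_t$. For $a,b>0$,
\[\Pr\big[\exists t:\ \xi_1+\dots+\xi_t\ge a\text{ and }W_t\le b\big]\le\exp\big(-a^2/(2(ca+b))\big).\]
\end{theorem}

We also need the estimate
\begin{equation}\label{eq:num}
1-e^{-u^2}\le0.639\,u\qquad\text{for all }u\ge0.
\end{equation}
Indeed, $(1-e^{-u^2})/u$ tends to $0$ at both ends of $(0,\infty)$. At its maximum, $v=u^2$ satisfies $e^v=1+2v$, and the ratio equals $2\sqrt v/(1+2v)$. As $e^{1.25}<3.5$, convexity gives $v>1.25$. The last expression decreases for $v>1/2$, so it is below $2\sqrt{1.25}/3.5<0.639$.

\subsection{Shares and Resilient Sets}

A \emph{lottery} is a random subset $B$ of $M$, and its \emph{load} is $\max_g\Pr[g\in B]$.

\begin{definition}
The \emph{$1$-out-of-$\ell$ maximin share} $\mms_j(\ell)$ is the maximum of $\min_if_j(B_i)$ over all partitions $(B_1,\ldots,B_\ell)$ of $M$. The \emph{anyprice share} $\aps_j(b)$ \cite{BEF24} is the largest $z$ for which some lottery of load at most $b$ always has value at least $z$.
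\end{definition}

The ordinary shares are $\mms_j(n)$ and $\aps_j(1/n)$. A uniformly random part of a partition has load $1/\ell$, so $\aps_j(1/\ell)\ge\mms_j(\ell)$.

For most of the paper we only assume that each agent has an upward-closed family of \emph{acceptable} sets.

\begin{definition}
A set $B$ is \emph{$K$-resilient} for an agent if, whenever $K$ sets cover $B$, one of them is acceptable to that agent. A lottery is $K$-resilient if all of its outcomes are.
\end{definition}

If acceptable means having value at least $z/K$, then every set of value at least $z$ is $K$-resilient, by subadditivity.

\subsection{Our Bidding Framework}

Fix a number $H$ of levels, and let $I=M\times[H]$ and $\Omega=[0,1]^I$. We think of a \emph{state} $x\in\Omega$ as listing the probabilities with which a bidder will claim each good at each level. By convention $x(g,0)=1$. The \emph{height} $\hgt_g(x)$ is the largest $h\in\{0,\ldots,H\}$ with $x(g,0)=\dots=x(g,h)=1$. A state $x$ \emph{wins} the goods $\{g:\hgt_g(x)>\hgt_g(y)\}$ against $y$, and it \emph{beats} $y$ if this set is acceptable to the bidder. We write $\tp(y)=\sum_gy(g,H)$.

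A \emph{split} of $x$ is a finitely supported random state $x'\in\Omega$ with $\E x'=x$. Note that a coordinate equal to $1$ remains equal to $1$ in every outcome. For a fixed agent, set $C_{-1}=0$ and define, for $t\ge0$,
\begin{align*}
U_t(x,y)&=1\ \text{ if $x$ beats $y$},\qquad U_t(x,y)=C_{t-1}(x,y)\ \text{ otherwise},\\
V_t(x,y)&=\inf\{\E\,U_t(x,y'):\ y'\text{ a split of }y\},\\
C_t(x,y)&=\sup\{\E\,V_t(x',y):\ x'\text{ a split of }x\}.
\end{align*}
Informally, $V_t$ is the agent's chance of prevailing when the opponent moves next and the agent has $t$ moves left. We add a superscript $j$ to indicate the agent.

\begin{lemma}\label{lem:basic}
The functions $U_t,V_t,C_t$ take values in $[0,1]$, are non-decreasing in $x$, and are non-increasing in $y$. Moreover, $V_t\le U_t$ and $V_t\le C_t$. Both $V_t$ and $C_t$ are convex in $y$, and $C_t$ is concave in $x$.
\end{lemma}

\begin{proof}
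Trivial splits give the two inequalities. Mixing splits shows that $V_t$ is convex in $y$ and that $C_t$ is concave in $x$. Further, $C_t(x,\cdot)$ is a supremum of convex functions.

Monotonicity follows by induction on $t$. For $U_t$, use that beating is monotone and that $C_{t-1}\le1$. For $V_t$ and $C_t$, note that if $z\le\tilde z$, then the coordinatewise map $z'\mapsto1-(1-z')(1-\tilde z)/(1-z)$, with $0/0=1$, turns any split of $z$ into a pointwise larger split of $\tilde z$.
\end{proof}

\section{The Power of Retrying for Many Agents}

We begin with the packing theorem. It involves no valuations and no assumption on single goods.

\begin{theorem}\label{thm:packing}
Let $K=2$ and $\lambda>2$, or let $K=3$ and $\lambda\ge1.23$. There is an $n_0=n_0(K,\lambda)$ such that the following holds for $n\ge n_0$. If each of $n$ agents has a $K$-resilient lottery of load at most $1/(\lambda n)$, then some allocation gives every agent an acceptable set.
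\end{theorem}

\begin{proof}
We first fix constants $d>K/\lambda$, $r\in[1/2,1)$ and an integer $h_0\ge0$ such that
\begin{equation}\label{eq:const}
1-e^{-dy^{K-1}}\le r^2y\ \text{ for }y\in[0,1],\qquad\quad dy^{K-1}\le r^2y\ \text{ for }y\in[0,r^{h_0}].
\end{equation}
For $K=2$, take $d\in(2/\lambda,1)$, $r^2\ge d$ and $h_0=0$. For $K=3$, take $d=2.44$, $r^2=0.999$ and $h_0$ large; the first inequality then follows from \eqref{eq:num}. Fix also $\varepsilon>0$ so small that $s:=1/K-6\varepsilon$ satisfies $s>1/4$ and $sd\lambda>1$. Throughout, $n$ is large in terms of these constants only, and all asymptotic notation is uniform over instances. Set
\[N=\lambda n,\quad L=\lfloor d(N-1)\rfloor,\quad R=\lceil4\ln n\rceil,\quad A=n^{1/4},\quad\tau=n^{-1/2}.\]
Choose $H\ge1$ with $mr^H\le1/N$, and let $T=KmH$. Define
\[q(g,h)=r^h,\qquad\sigma(y)(g,h)=y(g,h-1)^{K-1},\qquad\bar x=\sigma(q)/N.\]
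Here $q$ is the competition that an attempt should expect, and $\bar x$ is the budget of one attempt. Note that $\tp(q)\le1/N$ and $\bar x\le2q/N$.

We rely on three lemmata, all of which are proved after the current proof. The first says that budget $\sigma(y)/N$ suffices against $y$.

\begin{lemma}\label{lem:mirror}
For every agent $j$ and every $y\in\Omega$, we have $C^j_T(\sigma(y)/N,\,y)\ge1/K-\tp(y)$.
\end{lemma}

The second provides one budget per agent that works against every $y$, up to a linear error.

\begin{lemma}\label{lem:boost}
There are vectors $\nu,\mu_1,\ldots,\mu_n\in\mathbb{R}^I_{\ge0}$ and $e_1,\ldots,e_n\in[0,1/N]^I$ such that, for every $j$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $C^j_T(\bar x+e_j,\,y)\ge1/K-1/N-\mu_j\cdot(y-q)$ for all $y\in\Omega$;
\item $\mu_j\le\nu$ and $\mu_j\cdot q\le1$;
\item $e_1+\dots+e_n\le(16/A)\,q$;
\item $\nu\cdot(\bar x+e_j)\le3A/N$.
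\end{enumerate}
\end{lemma}

Our protocol maintains a list $\mathcal L$ of states. It contains unused \emph{slots}, each with state $\bar x$; unused \emph{boosts} of each agent $j$, each with state $2e_j$; and \emph{live attempts}. An attempt $a$ has an owner, a state $x_a$ and a counter $t_a$. It competes against
\[y_a=1-\prod_{x\in\mathcal L\setminus\{a\}}(1-x),\]
where the product is coordinatewise. Call a coordinate $(g,h)$ \emph{low} if $h\le h_0$, and \emph{high} otherwise. Let $Y$ equal $1-\prod_{x\in\mathcal L}(1-x)$ on the low coordinates and $\sum_{x\in\mathcal L}x$ on the high ones. Then $y_a\le Y$.

\begin{algorithm}[ht]
\caption{Bidding with Retries (ties are broken by a fixed rule)}\label{prot}
\begin{algorithmic}[1]
\State $\mathcal L$ consists of $L$ slots and of $R$ boosts for each agent
\Loop
\If{some live attempt $a$ does not beat $y_a$}
\State if $t_a=0$, delete $a$ from $\mathcal L$; otherwise call \Call{Move}{$a$}
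\ElsIf{every agent has a live attempt}
\State \Return for each attempt $a$, the goods that $x_a$ wins against $y_a$\label{line:return}
\Else
\State let $j$ be an agent with no live attempt
\State \textbf{abort} if no slot is left, if $j$ has no boost left, or if $\mu_j\cdot(Y-q)>4\varepsilon$
\State replace a slot and a boost of $j$ by an attempt $a$ of $j$ with $x_a=\bar x+e_j$ and $t_a=T+1$
\State \Call{Move}{$a$}
\EndIf
\EndLoop
\Procedure{Move}{$a$}\Comment{$j$ is the owner of $a$, and $t=t_a$}
\State choose a split $x'$ of $x_a$ with $\E\,V^j_{t-1}(x',y_a)\ge C^j_{t-1}(x_a,y_a)-\varepsilon/(T+1)$
\State draw $x'$, and set $x_a=x'$ and $t_a=t-1$
\State if $\nu\cdot x_a>\tau$, delete $a$ from $\mathcal L$\Comment{we say that $a$ is \emph{capped}}
\EndProcedure
\end{algorithmic}
\end{algorithm}

Protocol~\ref{prot} opens at most $L$ attempts, and each of them moves at most $T+1$ times, so it terminates. If it reaches line~\ref{line:return}, the returned sets are acceptable. They are also disjoint, because $\hgt_g(y_a)\ge\hgt_g(x_b)$ for distinct attempts $a,b$. So it suffices to show that the protocol aborts with probability less than $1$.

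Since $\bar x\le1/2$, we have $(1-\bar x)(1-2e_j)\le1-\bar x-e_j$. Hence opening an attempt does not increase $Y$, nor $y_b$ for any other attempt $b$. The same is true of deleting an attempt. We can now state the third lemma.

\begin{lemma}\label{lem:alarm}
With probability $1-o(1)$, we have $\mu_j\cdot(Y-q)\le4\varepsilon$ for all agents $j$ after every step.
\end{lemma}

We claim that, conditioned on the history up to its opening, an attempt $a$ is still live at termination with probability at least $s$. Let $j$ be its owner. The protocol did not abort when opening $a$, so Lemma~\ref{lem:boost}(a) gives, at that moment,
\[C^j_T(x_a,y_a)\ge1/K-1/N-4\varepsilon.\]
Define a process $Z$ that starts at this value of $C^j_T(x_a,y_a)$. From the first move of $a$ onward, $Z$ equals $V^j_{t_a}(x_a,y_a)$ while $a$ is live, and $0$ afterwards. We consider how $Z$ can change.
\begin{itemize}[itemsep=0pt]
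\item A move of another attempt splits $y_a$, since $y_a$ is affine in the state of that attempt. Other openings and deletions can only decrease $y_a$. By convexity and monotonicity, $Z$ does not decrease in expectation.
\item If $a$ does not beat $y_a$, then $Z\le U^j_{t_a}(x_a,y_a)=C^j_{t_a-1}(x_a,y_a)$. So deleting $a$ when $t_a=0$ costs nothing. Each move of $a$, including the first, costs at most $\varepsilon/(T+1)$ in expectation, apart from capping.
\item Capping costs at most $1$. As $\nu\cdot x_a$ is a non-negative martingale, Ville's inequality and Lemma~\ref{lem:boost}(d) show that $a$ is capped with probability at most $3A/(N\tau)=o(1)$.
\end{itemize}
Thus the final value of $Z$ has expectation at least $1/K-5\varepsilon-o(1)\ge s$. It is at most the indicator that $a$ is live, and the claim follows.

There are three reasons to abort. The last has probability $o(1)$ by Lemma~\ref{lem:alarm}. An agent runs out of boosts only if $R$ successive attempts of that agent are deleted. By the claim, this happens to some agent with probability at most $n(3/4)^R=o(1)$. Finally, let $X$ be the number of attempts opened. At most $n$ attempts are live at termination, so the claim gives $s\E X\le n$. Therefore
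\[\Pr[X=L]\le\frac{n}{sL}=\frac{1}{sd\lambda}+o(1).\]
Since $sd\lambda>1$, the three probabilities sum to less than $1$ for large $n$.
\end{proof}

The idea behind Lemma~\ref{lem:mirror} is to play $K$ games at once. In each game, the agent claims a good one level above the lowest of the opponents in the \emph{other} games. Every good is then won in some game, so the agent is always ahead in some game.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:mirror}}]
Fix a $K$-resilient set $B$. For $y^1,\ldots,y^K\in\Omega$, let
\[x^a(g,h)=\mathbf 1_B(g)\prod_{b\ne a}y^b(g,h-1),\]
and let $u$ be the total number of coordinates of $y^1,\ldots,y^K$ that are below $1$. We show by induction on $u$ that, for all $t_1,\ldots,t_K\ge u$,
\begin{equation}\label{eq:mirror}
\sum_{a=1}^KC_{t_a}(x^a,y^a)\ \ge\ 1-\sum_g\prod_{a=1}^Ky^a(g,H).
\end{equation}
If some good has height $H$ in every $y^a$, the right-hand side is at most $0$. This covers the case $u=0$. Otherwise, given $g\in B$, pick $a$ minimizing $\hgt_g(y^a)$. This minimum is below $H$, and $\hgt_g(x^a)\ge\hgt_g(y^a)+1$. So the $K$ sets won by $x^a$ against $y^a$ cover $B$, and one of them is acceptable. Say that $x^1$ beats $y^1$.

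Take any split $y'$ of $y^1$. For $b\ne1$, let $\tilde x^b$ be $x^b$ with $y^1$ replaced by $y'$. Note that $x^1$ does not depend on $y^1$. We claim that, in every outcome,
\[U_{t_1}(x^1,y')+\sum_{b\ne1}C_{t_b}(\tilde x^b,y^b)\ \ge\ 1-\sum_gy'(g,H)\prod_{b\ne1}y^b(g,H).\]
If $x^1$ beats $y'$, the first term is $1$ and we are done. If not, some height has changed, so $y'$ has strictly more coordinates equal to $1$ than $y^1$. The first term is then $C_{t_1-1}(x^1,y')$, and the induction hypothesis applies.

Now take expectations. As $\E\tilde x^b=x^b$, concavity gives $\E\,C_{t_b}(\tilde x^b,y^b)\le C_{t_b}(x^b,y^b)$. The right-hand side is affine in $y'$. Taking the infimum over splits and using $V_{t_1}\le C_{t_1}$ proves \eqref{eq:mirror}.

Apply \eqref{eq:mirror} with $y^1=\dots=y^K=y$ and $t_a=T$. It gives $C_T(\mathbf 1_B\sigma(y),y)\ge1/K-\tp(y)$. Finally, average over the agent's lottery. Since $\E[\mathbf 1_B\sigma(y)]\le\sigma(y)/N$, the lemma follows from concavity and monotonicity in the first argument.
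\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:boost}}]
Consider the compact convex set of price vectors
\[\mathcal P=\{p\in\mathbb{R}^I_{\ge0}:\ p\cdot q=1,\ \ p(g,h+1)\le4p(g,h)\text{ for all $g$ and }1\le h<H\}.\]
For $p\in\mathcal P$, define $\nu_p$ by $\nu_p\cdot y=A\,p\cdot y+\tp(y)$. Let $\Gamma_j(p)$ be the set of all $e\in[0,1/N]^I$ with $p\cdot e\le8/(AN)$ for which some $\mu$ with $0\le\mu\le\nu_p$ satisfies
\begin{equation}\label{eq:lin}
C^j_T(\bar x+e,y)\ge1/K-1/N-\mu\cdot(y-q)\qquad\text{for all }y\in\Omega.
\end{equation}
The point $\bar x+e$ lies in the interior of $\Omega$, where the concave function $C^j_T(\cdot,y)$ is continuous. Hence $\Gamma_j$ has convex values and a closed graph.

To see that $\Gamma_j(p)\ne\emptyset$, consider
\[F(e,\mu;y)=C^j_T(\bar x+e,y)+\mu\cdot(y-q)-\tfrac{AN}{8}\,p\cdot e\]
for $e\in[0,1/N]^I$, $0\le\mu\le\nu_p$ and $y\in\Omega$. Given $y$, choose $e=(\sigma(y)-\sigma(q))^+/N$. Let $\mu$ equal $\nu_p$ on the coordinates where $y>q$, and $0$ elsewhere. Then $\bar x+e\ge\sigma(y)/N$. Also, $e(g,1)=0$ and $e(g,h+1)\le\frac2N(y-q)^+(g,h)$, because $K\le3$. By the definition of $\mathcal P$, we get $p\cdot e\le\frac8N\,p\cdot(y-q)^+$. Lemma~\ref{lem:mirror} now gives
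\[F(e,\mu;y)\ge1/K-\tp(y)+\tp\big((y-q)^+\big)\ge1/K-\tp(q)\ge1/K-1/N.\]
By Theorem~\ref{thm:minimax}, a single pair $(e,\mu)$ has $F\ge1/K-1/N$ for all $y$. This implies \eqref{eq:lin}. Taking $y=q$ and using $C^j_T\le1$ gives $p\cdot e\le8/(AN)$.

By Kakutani's theorem, there are $p\in\mathcal P$ and $e_j\in\Gamma_j(p)$ such that $p$ maximizes $p'\cdot\sum_je_j$ over $p'\in\mathcal P$. Let $\nu=\nu_p$, and let $\mu_j$ be as in \eqref{eq:lin}. This gives (a). Taking $y=0$ in (a) gives $\mu_j\cdot q\le1$, and hence (b).

For (c), note that the maximum is at most $8n/(AN)\le8/A$. Given $(g,h)$, let $p'(g,h')=c\,4^{h'-h}$ for $h'\le h$, and let $p'$ be zero elsewhere, with $c$ chosen so that $p'\cdot q=1$. Then $p'\in\mathcal P$. Since $4r\ge2$, we have $c\ge1/(2r^h)$. So $\sum_je_j(g,h)\le16r^h/A$.

For (d), we use $\bar x\le2q/N$ and (c):
\[\nu\cdot(\bar x+e_j)\le\frac{2A}{N}+\frac8N+\Big(\frac2N+\frac{16}{A}\Big)\tp(q)\le\frac{3A}{N}.\qedhere\]
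\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:alarm}}]
Let $Y_0$ be the initial value of $Y$. We first check that $Y_0\le q$. Fix $(g,h)$ and let $y=r^{h-1}$. If the coordinate is low, the slots contribute
\[1-(1-y^{K-1}/N)^L\le1-e^{-dy^{K-1}},\]
since $L\le d(N-1)$. If it is high, they contribute at most $dy^{K-1}$. By \eqref{eq:const}, both are at most $r^{h+1}$. By Lemma~\ref{lem:boost}(c), the boosts add at most $(32R/A)r^h\le(1-r)r^h$.

It thus suffices to bound $\mu_j\cdot(Y-Y_0)$. Superscripts $\lo$ and $\hi$ denote restrictions to the low and the high coordinates. Between steps, every member $x$ of $\mathcal L$ has $\nu\cdot x\le\tau$. For attempts this is ensured by capping, and for slots and boosts by Lemma~\ref{lem:boost}(d).

\emph{High coordinates.} Fix $j$, and let $S=\mu_j^\hi\cdot Y=\sum_{x\in\mathcal L}\mu_j^\hi\cdot x$. Its initial value satisfies $S_0\le\mu_j\cdot q\le1$. With $\kappa=\varepsilon/\tau$, let
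\[\Pi=\prod_{x\in\mathcal L}(1+\kappa\,\mu_j^\hi\cdot x).\]
A split preserves the expectation of $\Pi$, while openings and deletions do not increase it. So $\Pi$ is a non-negative supermartingale, and it starts at a value of at most $e^{\kappa S_0}$. Since $\ln(1+u)\ge u/(1+\varepsilon)$ for $u\in[0,\varepsilon]$, we have $\Pi\ge e^{\kappa S/(1+\varepsilon)}$. By Ville's inequality, except with probability $e^{-\kappa\varepsilon}=e^{-\varepsilon^2\sqrt n}$, we always have
\[S\le(1+\varepsilon)(S_0+\varepsilon)\le S_0+3\varepsilon.\]

\emph{Low coordinates.} Only moves can increase $\mu_j^\lo\cdot Y$. Consider a move that splits $x$ into $x'$. Before capping, it changes $\mu_j^\lo\cdot Y$ by
\[\Delta=\sum_{i\text{ low}}\mu_j(i)\,\theta_i\,(x'_i-x_i),\]
where $\theta_i\in[0,1]$ is the product of $1-z_i$ over the other members $z$ of $\mathcal L$. We have $\E\Delta=0$ and $\Delta\ge-\tau$. After capping, the change is at most $\Delta^*=\min(\Delta,\tau)$. Note that $\E\Delta^*\le0$ and $|\Delta^*|\le\tau$.

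If the attempt is not capped, the Cauchy--Schwarz inequality gives
\[\Delta^2\le\Big(\sum_i\nu_i\big(\sqrt{x'_i}+\sqrt{x_i}\big)^2\Big)\Big(\sum_{i\text{ low}}\nu_i\big(\sqrt{x'_i}-\sqrt{x_i}\big)^2\Big)\le4\tau\sum_{i\text{ low}}\nu_i\big(\sqrt{x'_i}-\sqrt{x_i}\big)^2.\]
Let $\Phi(x)=\sum_{i\text{ low}}\nu_i\,x_i\ln(1/x_i)\ge0$. For $\alpha\ge0$ and $\beta>0$ we have $(\sqrt\alpha-\sqrt\beta)^2\le\alpha\ln(\alpha/\beta)-\alpha+\beta$, and coordinates with $x_i=0$ do not move. Therefore, conditioned on the past,
\begin{equation}\label{eq:var}
\E[(\Delta^*)^2]\le4\tau\big(\Phi(x)-\E\Phi(x')\big)+\tau^2\Pr[\text{the attempt is capped in this move}].
\end{equation}
The right-hand side does not depend on $j$. Let $Q$ be its sum over all moves.

For each attempt, the differences of $\Phi$ telescope in expectation to at most the value of $\Phi$ at its initial state. That state is at least $r^{2h_0}/N$ on the low coordinates, so this value is at most $(3A/N)\ln(N/r^{2h_0})$. Each attempt is capped with probability at most $3A/(N\tau)$. As there are at most $L=O(N)$ attempts,
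\[\E Q=O(A\tau\ln n)=O(n^{-1/4}\ln n).\]
So $Q\le n^{-1/8}$ with probability $1-o(1)$. Apply Theorem~\ref{thm:freedman} to the differences $\Delta^*-\E\Delta^*$, with $c=2\tau$, $a=\varepsilon$ and $b=n^{-1/8}$. The probability that $Q\le n^{-1/8}$ and $\mu_j^\lo\cdot(Y-Y_0)$ ever exceeds $\varepsilon$ is $\exp(-\Omega(n^{1/8}))$.

A union bound over the $n$ agents and the two types of coordinates completes the proof.
\end{proof}

\subsection{Implications to Relaxed Shares}

Call a set acceptable to agent $j$ if its value is at least $\aps_j(1/(\lambda n))/K$. The lottery defining this share is then $K$-resilient, and Theorem~\ref{thm:packing} gives the following.

\begin{corollary}\label{cor:ordinal}
Let $\varepsilon>0$, and let $n$ be sufficiently large in terms of $\varepsilon$. For any $n$ subadditive agents, there is an allocation in which every agent $j$ gets at least
\[\tfrac12\,\aps_j\big(\tfrac1{(2+\varepsilon)n}\big)\ge\tfrac12\,\mms_j\big(\lceil(2+\varepsilon)n\rceil\big).\]
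There is also an allocation in which every agent $j$ gets at least
\[\tfrac13\,\aps_j\big(\tfrac1{1.23n}\big)\ge\tfrac13\,\mms_j\big(\lceil1.23n\rceil\big).\]
\end{corollary}

Applying this to $\lfloor0.49n\rfloor$ or to $\lfloor0.81n\rfloor$ of the agents gives guarantees for the ordinary shares.

\begin{corollary}\label{cor:most}
For sufficiently large $n$, any prescribed set of at most $0.49n$ (resp.\ $0.81n$) of $n$ subadditive agents can simultaneously get $1/2$ (resp.\ $1/3$) of $\aps_j(1/n)$.
\end{corollary}

\section{Dealing With Large Goods}

We now turn to our main result. If no single good is acceptable, a bundle of full value has five parts, any four of which form a $3$-resilient set. This lowers the load by a factor of $5/4>1.23$, as Theorem~\ref{thm:packing} requires. Acceptable single goods can be handed out first. However, this may leave too few agents for Theorem~\ref{thm:packing} to apply. In that case we exploit the freedom to choose \emph{which} agents are left.

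\begin{theorem}\label{thm:main}
There is an absolute constant $n_1$ such that every instance with $n\ge n_1$ subadditive agents has an allocation in which every agent $j$ gets value at least $\frac14\aps_j(1/n)\ge\frac14\mms_j(n)$.
\end{theorem}

\begin{proof}
If every share is $0$, there is nothing to prove. Otherwise, replace the valuation of each agent with share $0$ by that of an agent with a positive share. Then scale so that $\aps_j(1/n)=1$ for all $j$. Let $B_j$ be a lottery of load at most $1/n$ whose value is always at least $1$. Call a set acceptable to $j$ if its value is at least $1/4$, and call a good \emph{large} for $j$ if it is acceptable on its own.

Take a maximum matching between agents and their large goods. Let $D$ be the set of matched goods, let $J$ be the set of unmatched agents, and let $k=|J|=n-|D|$. We may assume that $k\ge1$. By maximality, all large goods of the agents in $J$ lie in $D$.

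We first show that
\begin{equation}\label{eq:five}
\begin{gathered}
\text{every agent whose large goods all lie in $D$ has}\\
\text{a $3$-resilient lottery on $M\setminus D$ of load at most $4/(5k)$.}
\end{gathered}
\end{equation}
The set $B_j$ avoids $D$ with probability at least $k/n$. Conditioned on this event, it has load at most $1/k$ and contains no large good. Partition it into as few unacceptable sets as possible. By subadditivity, there are at least five parts. The union of any four parts is $3$-resilient, since otherwise there would be a partition with fewer parts. Taking a uniformly random four among the first five parts proves \eqref{eq:five}.

Let $n_0=n_0(3,5/4)$. If $k\ge n_0$, then Theorem~\ref{thm:packing} serves the agents of $J$ from $M\setminus D$, and all other agents keep their matched goods. For $k<n_0$ we use the next lemma, whose proof follows the current one.

\begin{lemma}\label{lem:few}
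Let $k=k_0+k_1\ge1$ and $\Lambda=14000k^3$. Let $J_0$ be a set of $k_0$ agents, each with a $3$-resilient lottery of load at most $1/\Lambda$. Let $P$ be a set of $\max(3k_1-2,0)$ other agents, each with a $3$-resilient lottery of load at most $4/(5k)$. Then some allocation gives acceptable sets to all agents of $J_0$ and to at least $k_1$ agents of $P$.
\end{lemma}

Let $\ell_j$ be the number of large goods of agent $j$. Set $J_0=\{j\in J:\ell_j\le n-2\Lambda\}$ and $J_1=J\setminus J_0$, and let $k_0,k_1$ be their sizes.

Consider $j\in J_0$. The set $B_j$ contains no large good with probability at least $(n-\ell_j)/n$. Fewer than $n-\ell_j$ goods of $D$ are not large for $j$. By Markov's inequality, $B_j$ contains two or more of those with probability at most $(n-\ell_j)/(2n)$. So, with probability at least $(n-\ell_j)/(2n)\ge\Lambda/n$, the set $B_j\cap D$ is empty or consists of one good that is not large. In this event $f_j(B_j\setminus D)>3/4$, so $B_j\setminus D$ is $3$-resilient. Conditioning on the event gives a lottery on $M\setminus D$ of load at most $1/\Lambda$.

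Next suppose that $k_1\ge1$. For each agent of $J_1$, fewer than $2\Lambda$ goods of $D$ are not large. Hence at least $n-k-2\Lambda k$ goods of $D$ are large for all of $J_1$. Since $k<n_0$, this number is at least $3k$ once $n_1$ is large enough. Let $P$ consist of $3k_1-2$ agents matched to such goods. No agent of $P$ has a large good outside $D$: they could take it and pass their matched good to an agent of $J_1$, which would enlarge the matching. So \eqref{eq:five} applies to every agent of $P$. If $k_1=0$, let $P=\emptyset$.

By Lemma~\ref{lem:few}, we can serve $J_0$ and $k_1$ agents of $P$ from $M\setminus D$. Give the matched goods of these $k_1$ agents to the agents of $J_1$, one each. Everyone else keeps their matched good.
\end{proof}

In Lemma~\ref{lem:few} nobody needs to retry, so ordinary mirroring bids \cite{MNP26} are enough.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:few}}]
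Let $r=0.995$ and $w=20k^2$, and let $H$ be large. A \emph{bid} is a vector in $\{0,\ldots,H\}^M$. The agents bid independently. The \emph{price} faced by an agent is the coordinatewise maximum of the other bids, and the agent gets the goods on which their bid is strictly higher.

Call a distribution over bids \emph{admissible} if, for all $g$ and $h\in[H]$, the bid on $g$ is at least $h$ with probability at most
\[\tfrac{4}{5k}\,r^{2h-2}\ \text{ for an agent of }P,\qquad\quad\tfrac1{200k}\,r^h\ \text{ for an agent of }J_0.\]
Suppose that all distributions are admissible. An agent of $P$ faces at most $3(k-1)$ other agents of $P$, and $(1-u/k)^{k-1}\ge e^{-u}$ for $u\in[0,1)$. So their price on $g$ is at least $h$ with probability at most
\[1-e^{-2.4r^{2h-2}}+\frac{r^h}{200}\le r^{h+1}+(1-r)r^h=r^h,\]
where we used \eqref{eq:num} and $0.639\sqrt{2.4}\le r^2$. For an agent of $J_0$, a union bound gives at most $3r^h$. Both bounds also hold for $h=0$.

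We now define new distributions. Each agent draws a set $B$ from their lottery, draws independent samples of their price, and bids $0$ outside $B$.
\begin{itemize}[itemsep=0pt]
\item An agent of $P$ draws two samples. On $B$ they bid one more than the minimum, truncated at $H$.
\item An agent of $J_0$ draws $w-1$ samples. On $B$ they bid one more than the maximum, truncated at $H$.
\end{itemize}
The new bid on $g$ is at least $h$ with probability at most $\frac4{5k}r^{2h-2}$ in the first case, and at most $3wr^{h-1}/\Lambda\le r^h/(200k)$ in the second. So we have a continuous map from the compact convex set of admissible profiles to itself. By Brouwer's theorem it has a fixed point, and we let the agents bid according to it.

Fix an agent and condition on $B$. The actual price $p^0$ and the samples $p^1,p^2,\ldots$ are independent and identically distributed. Some coordinate of $p^0$ equals $H$ with probability at most $\zeta:=3mr^H$.

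For an agent of $P$, let $S_i$ be the set of goods of $B$ on which $p^i$ is smallest among $p^0,p^1,p^2$, ties included. These three sets cover $B$, so by symmetry $S_0$ is acceptable with probability at least $1/3$. For an agent of $J_0$, let $S_i$ be the set of goods of $B$ on which $p^i$ is not the unique largest among $p^0,\ldots,p^{w-1}$. Any two of these sets cover $B$, so at most one is unacceptable. Hence $S_0$ is acceptable with probability at least $1-1/w$. In both cases, the agent gets all of $S_0$ unless some coordinate of $p^0$ equals $H$.

Thus some agent of $J_0$ is unserved with probability at most $1/(20k)+k\zeta$. If $k_1=0$, we are done for large $H$. Otherwise, let $X\le3k$ be the number of served agents of $P$. Then
\[k_1-\tfrac23-3k\zeta\le\E X\le k_1-1+3k\Pr[X\ge k_1],\]
so $\Pr[X\ge k_1]\ge1/(9k)-\zeta$. For large $H$ this exceeds $1/(20k)+k\zeta$, so some outcome serves all of $J_0$ and at least $k_1$ agents of $P$.
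\end{proof}

\section{Discussion and Open Questions}

We showed that many subadditive agents can all receive a quarter of their anyprice and maximin shares. The proof builds a single allocation, in which agents retry until they succeed. Convexity protects an attempt from the reactions it provokes, and small boosts keep late attempts as valuable as early ones. Several questions remain.

\smallskip
\noindent\textit{Few agents.} We need large $n$ so that the boosts are negligible and so that Lemma~\ref{lem:alarm} holds. We do not know whether the factor $1/4$ is attainable for every $n$. By \cite{FF26}, this would leave only $1/2$, $1/3$ and $1/4$ as candidates for the optimal factor.

\smallskip
\noindent\textit{Closing the gap.} If Theorem~\ref{thm:packing} held with $\lambda=1$, it would give the factor $1/3$ for $K=3$ and the optimal factor $1/2$ for $K=2$. Our analysis cannot reach this, as it spends about $K$ attempts per agent and does not reuse the budget of the failed ones.

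\smallskip
\noindent\textit{Computation.} The functions $V_t$ and $C_t$ are defined by a deep recursion over a high-dimensional cube. It would be interesting to replace them by explicit potentials that can be evaluated with demand queries.

\end{document}
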